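\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vocab}[1]{\textbf{\boldmath #1}}
\newcommand{\step}[2]{\smallskip\noindent\emph{\underline{Step #1}: #2.}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\freq}{freq}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Schnyder wood permuton: a martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
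\maketitle

\begin{abstract}
The three trees of a Schnyder wood order its vertices in three ways, and so define a $3$-dimensional permutation. Borga and Lin proved that, for a uniform wood, this permutation converges to a random permuton made of two coupled skew Brownian permutons.

We give a short proof of their theorem. The relative order of two vertices is the sign of a Markov chain on $\ZZ$, and an explicit piecewise linear function turns this chain into a martingale. The martingale gives tightness, the limiting equation and the skewness parameter, with no return-time asymptotics. We also give a brief proof of their criterion for the convergence of $d$-dimensional permutons.
\end{abstract}

\tableofcontents

\section{Introduction}

Permutons describe the global shape of large permutations. Their theory was developed in \cite{HKMRS,BBFGMP} and is surveyed in \cite{BFW}. Several families of constrained permutations, starting with Baxter permutations \cite{BM,Bor22}, converge to the \emph{skew Brownian permutons} of \cite{Bor23}. Borga and Lin \cite{BL} carried the subject to higher dimensions.

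A \vocab{$d$-permutation} of size $n$ is a tuple $\sigma=(\sigma^{(1)},\dots,\sigma^{(d-1)})$ of permutations of $[n]=\{1,\dots,n\}$. A \vocab{$d$-permuton} is a probability measure on $[0,1]^d$ with uniform one-dimensional marginals, and these measures carry the weak topology. The permuton $\mu_\sigma$ spreads mass $1/n$ uniformly over each cube of side $1/n$ with upper corner $\frac1n(i,\sigma^{(1)}(i),\dots,\sigma^{(d-1)}(i))$.

Our main goal is a simpler proof of the deepest result of \cite{BL}, the permuton limit of Schnyder wood permutations. We also reprove the general convergence criterion of that paper. Its theorem on $d$-separable permutations is not treated here.

\subsection{The permuton limit of Schnyder wood permutations}

\begin{definition}
Take a simple plane triangulation with $n$ internal vertices, and call its outer vertices, in clockwise order, the blue, green and red \vocab{roots}. A \vocab{Schnyder wood} of size $n$ is such a triangulation with its internal edges oriented and colored so that:
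\begin{itemize}
\item the edges of each color form a tree, directed towards the root of that color and spanning the internal vertices;
\item clockwise around an internal vertex we see one outgoing blue edge, the incoming red edges, one outgoing green edge, the incoming blue edges, one outgoing red edge, and the incoming green edges.
\end{itemize}
The clockwise depth-first traversals of the trees define the blue, green and red \vocab{orders}. We name the internal vertices $1,\dots,n$ in blue order, the green root $0$, and the red root $n+1$. The \vocab{Schnyder wood permutation} is $(\sigma^g,\sigma^r)$, where $\sigma^g(i)$ and $\sigma^r(i)$ are the ranks of $i$ among the internal vertices in the green and red orders.
\end{definition}

Throughout, $\rho=-1/\sqrt2$ and $q=1/(1+\sqrt2)$. For a driving path $(X,Y)$, consider the equation\footnote{This is the form used in \cite{Bor23}. In \cite{BL} the second indicator is $\one\{Z<0\}$. The two agree, because finiteness of $L$ forces the zero set of $Z$ to be Lebesgue null.}
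\begin{equation}\label{sde}
dZ=\one\{Z>0\}\,dY-\one\{Z\le0\}\,dX+(2q-1)\,dL,\qquad
L(t)=\lim_{\eps\to0}\frac{\Leb\{\theta\le t:|Z(\theta)|\le\eps\}}{2\eps},
\end{equation}
where time runs from the starting time of $Z$. Let $W$ be a Brownian excursion of correlation $\rho$ in the quadrant, of duration $1$. Its reversal $W'(t)=W(1-t)$ has the same law. Let $Z_r^{(u)}$ and $Z_g^{(u)}$ be the solutions started from $0$ at time $u$ and driven by $W$ and $W'$ respectively. For $c\in\{g,r\}$, set
\begin{equation}\label{phi}
\phi^c(t)=\Leb\{x<t:Z_c^{(x)}(t)<0\}+\Leb\{x\ge t:Z_c^{(t)}(x)\ge0\}.
\end{equation}
The image $\mu^c_{\rho,q}$ of Lebesgue measure under $t\mapsto(t,\phi^c(t))$ is a \vocab{skew Brownian permuton}.

\begin{theorem}[\cite{BL}]\label{main}
Let $\sigma_n=(\sigma^g_n,\sigma_n^r)$ be a uniform Schnyder wood permutation of size $n$. Then $\mu_{\sigma_n}$ converges in distribution to the random permuton
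\[
\mu_S(A)=\Leb\left\{t\in[0,1]:\big(t,\ \phi^g(1-t),\ 1-\phi^r(t)\big)\in A\right\}.
\]
The marginals of $\mu_S$ on the coordinates $(1,2)$ and $(1,3)$ are the images of $\mu^g_{\rho,q}$ under $(x,y)\mapsto(1-x,y)$ and of $\mu^r_{\rho,q}$ under $(x,y)\mapsto(x,1-y)$.
\end{theorem}

\subsection{Convergence of permutons through patterns}

Any $k$ points of $\RR^d$ without ties in any coordinate have a \vocab{pattern}, namely the $d$-permutation of size $k$ with the same relative order. Let $\freq(\tau,\sigma)$ be the probability that a uniform $|\tau|$-subset of the points of $\sigma$ has pattern $\tau$ (zero if $|\tau|>|\sigma|$). Let $P_\mu[k]$ be the pattern of $k$ independent points of law $\mu$, and let $\freq(\tau,\mu)$ be the probability, given $\mu$, that $P_\mu[|\tau|]=\tau$.

\begin{theorem}[\cite{BL}]\label{patterns}
For random $d$-permutations $\sigma_n$ of size $n$, the following are equivalent.
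\begin{enumerate}[(1)]
\item $\mu_{\sigma_n}$ converges in distribution to a random $d$-permuton $\mu$.
\item $(\freq(\tau,\sigma_n))_\tau$ converges in distribution for the product topology.
\item $\EE[\freq(\tau,\sigma_n)]$ converges for every $\tau$.
\item For every $k$, the pattern of an independent uniform $k$-subset of $\sigma_n$ converges in distribution.
\end{enumerate}
The limits in (2), (3) and (4) are then $(\freq(\tau,\mu))_\tau$, $\EE[\freq(\tau,\mu)]$ and $P_\mu[k]$.
\end{theorem}

\subsection{Outline, key ideas, and earlier work}

The proof of Theorem~\ref{main} in \cite{BL} is the only one we know. It reads the permutation from two \emph{coalescent-walk processes}, a notion due to Borga and Maazoun \cite{BM}. Following \cite{NP,Bor22}, it then shows that their paths converge to skew Brownian motions. This takes four return-time asymptotics, a local renewal theorem, convergence to the Brownian meander, and a computation of finite-dimensional distributions.

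We keep these processes. We also keep two ideas from \cite{BM,Bor22,BL}: pathwise uniqueness identifies the joint limit, and absolute continuity handles the conditioning. The simplifications are as follows.
\begin{itemize}
\item \emph{An exact martingale replaces all the asymptotics just listed.} Each path has a harmonic function with slope $2$ on the right of the origin and slope $1$ on the left (Lemma~\ref{harmonic}). The lack of memory of the geometric law proves this in a few lines, and the two slopes give $q$.
\item \emph{The walk takes one step per vertex.} Time is then the blue label, so the positions of the starting points need no estimate.
\item \emph{One evolving list describes both the red and the green order.} This replaces the two auxiliary processes and the case analysis in the appendix of \cite{BL}.
\item \emph{Pairs of vertices suffice.} Each comparison converges in probability in a single coupling, and integration gives the permuton. Theorem~\ref{patterns} is not needed.
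\end{itemize}

The piecewise linear change of scale for skew Brownian motion goes back to Harrison and Shepp \cite{HS}, and it is applied to \eqref{sde} in \cite{Bor23}. Martingale methods for perturbed walks appear in the work of Iksanov and Pilipenko \cite{IP}, whose hypotheses (bounded steps outside a finite perturbed set) fail here. Our list is a relative of the contour of a canonical ordering \cite{FPP} and of the word encoding of Li, Sun and Watson \cite{LSW}. The latter authors obtained the joint scaling limit of the three trees, in which the constant $q$ already occurs.

Section~\ref{sec:back} states the external results we use. Section~\ref{sec:main} proves Theorem~\ref{main}, with the planar combinatorics deferred to Appendix~\ref{app}. Section~\ref{sec:pat} proves Theorem~\ref{patterns}. No result of \cite{BL} is assumed.

\section{Background: the encoding walk and the limiting equation}\label{sec:back}

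Besides textbook stochastic calculus \cite{RY}, we use three published results. The proof in \cite{BL} also relies on a walk encoding, an invariance principle in cones, and Proposition~\ref{wellposed}.

For a Schnyder wood of size $n$ and $i\in[n]$, let $j_i$ be the number of steps towards the root made by the blue traversal between its first visits to $i$ and $i+1$ (or until its end, if $i=n$). Let $k_i$ be the number of red edges entering $i+1$. Put
\[
S_i=\sum_{m=1}^i(j_m-k_m,\ 1-j_m),\qquad
\mathcal E_n=\{S_1,\dots,S_n\in\ZZ_{\ge0}^2\text{ and }S_n=0\}.
\]

\begin{proposition}[{\cite{Bon}; \cite[Theorem 3.3 and Equation (1)]{BB}}]\label{bij}
The map sending a wood to $(j_i,k_i)_{i\in[n]}$ is a bijection from the Schnyder woods of size $n$ to the sequences of pairs of nonnegative integers satisfying $\mathcal E_n$. Their number is
\[
\frac{6\,(2n)!\,(2n+2)!}{n!\,(n+1)!\,(n+2)!\,(n+3)!}\asymp16^nn^{-5}.
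\]
\end{proposition}

In \cite{BB}, these sequences are the descent lengths of two non-crossing Dyck paths.

Under $\PP^*$, let all the $j_i$ and $k_i$, $i\ge1$, be independent and \vocab{geometric}: each equals $m\ge0$ with probability $2^{-m-1}$, so it has mean $1$ and variance $2$. The steps of $S$ are centered, with coordinate variances $4$ and $2$ and correlation $\rho$. Let $W_n$ be the linear interpolation of
\[
W_n(i/n)=\big(S_i^{(1)}/(2\sqrt n),\ S_i^{(2)}/\sqrt{2n}\big).
\]

\begin{proposition}[{\cite[Theorem 1]{DW}; \cite[Theorem 4]{DuW}}]\label{cone}\leavevmode
\begin{enumerate}[(a)]
\item $\PP^*(S_1,\dots,S_m\in\ZZ_{\ge0}^2)=O(m^{-2})$, and the same holds for $-S$.
\item Under $\PP^*(\,\cdot\mid\mathcal E_n)$, the path $W_n$ converges in distribution to $W$ in $C([0,1],\RR^2)$.
\end{enumerate}
\end{proposition}

These are the cited general theorems for the walks $(1,1)\pm S$ in the open quadrant. All moments are finite. Normalizing the covariance turns the quadrant into a wedge of angle $\pi/4$, which has exponent $p=4$ and survival probability $O(m^{-p/2})$. Both walks can take the steps $(0,0)$, $(1,0)$ and $(0,1)$, which gives the required aperiodicity and access to the interior of the cone.

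The last result is the one that makes the limit in Theorem~\ref{main} well defined.

\begin{proposition}[{\cite[Theorems 2.1 and 1.7]{Bor23}}]\label{wellposed}\leavevmode
\begin{enumerate}[(a)]
\item There is a measurable non-anticipating map $\Phi$ with the following property. If $B$ is a planar Brownian motion of correlation $\rho$ for some filtration, then $\Phi(B)$ is the a.s.\ unique continuous adapted solution of \eqref{sde} driven by $B$ and started from $0$.
\item For $0<u<t<1$, equation \eqref{sde} driven by $W$ has an a.s.\ unique continuous solution on $[u,t]$ that starts from $0$ and is adapted to the increments of $W$ after time $u$. These solutions can be chosen jointly measurable in $u$ and the randomness.
\end{enumerate}
\end{proposition}

\section{The permuton limit of Schnyder wood permutations}\label{sec:main}

\subsection{Encoding the two orders by two martingales}

For integers $j,k\ge0$, define maps from $\ZZ$ to $\ZZ$ by
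\[
F^r_{j,k}(p)=\begin{cases}p-j+1&p\ge j,\\ \min(p-j+k,0)&p<j,\end{cases}
\qquad
F^g_{j,k}(p)=\begin{cases}p+j-1&p\ge1,\\ \min(p,-1)+j-k&p\le0.\end{cases}
\]
We abbreviate $F^c_{j_i,k_i}$ to $F^c_i$. Iterating these maps gives the coalescent-walk processes of \cite{BL}, observed only at their starting points. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{compare}
In every Schnyder wood of size $n$, for $1\le u<v\le n$,
\begin{align*}
\sigma^r(u)<\sigma^r(v)&\iff F^r_{v-1}\circ\dots\circ F^r_u(0)>0,\\
\sigma^g(u)<\sigma^g(v)&\iff F^g_u\circ\dots\circ F^g_{v-1}(0)\ge0.
\end{align*}
Moreover, $(\sigma^g,\sigma^r)$ determines the wood.
\end{proposition}

The key to the proof of Theorem~\ref{main} is the pair of functions
\[
h^r(p)=\begin{cases}2p+1&p\ge0,\\ p&p<0,\end{cases}
\qquad\qquad
h^g(p)=\begin{cases}2p&p\ge0,\\ p+1&p<0.\end{cases}
\]

\begin{lemma}\label{harmonic}
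If $j$ and $k$ are independent and geometric, then $\EE[h^c(F^c_{j,k}(p))]=h^c(p)$ for all $p\in\ZZ$ and $c\in\{g,r\}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be geometric. By lack of memory, if $w<0$ then $w+\gamma$ has mean $1$ given that it is nonnegative. If $w\ge0$, then $w-\gamma$ has mean $-2$ given that it is negative.

\emph{Green.} For $p\ge1$ the mean is $\EE[2(p+j-1)]=2p$. For $p\le0$ we have $F^g_{j,k}(p)=w+j$ with $w=\min(p,-1)-k<0$. The affine functions $2x$ and $x+1$ agree at $x=1$, so we may replace $h^g(x)$ by $x+1$ in the expectation. The result is $\min(p,-1)+1=h^g(p)$.

\emph{Red.} Put $w=p-j$ and first average over $k$. If $w\ge0$ we get $2w+3$. If $w<0$ we get $\EE[w+k\mid w]=w+1$, because $h^r(0)=1$ is the mean overshoot. For $p<0$, the mean is therefore $\EE[w+1]=p$. For $p\ge0$, the functions $w+1$ and $2w+3$ agree at $w=-2$, so the mean is $\EE[2w+3]=2p+1$.
\end{proof}

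\subsection{Scaling limit of the unconditioned chains}

In this subsection we work under $\PP^*$ and fix $c\in\{g,r\}$. Let $\zeta_0=0$ and $\zeta_i=F_i^c(\zeta_{i-1})$. Let $B_n=(X_n,Y_n)$ be $W_n$ if $c=r$ and $-W_n$ if $c=g$. Let $B=(X,Y)$ be a Brownian motion of correlation $\rho$.

\begin{proposition}\label{free}
For almost every $T>0$, we have $\Phi(B)(T)\ne0$ a.s., and whenever $m_n/n\to T$,
\[
\big(B_n|_{[0,T]},\ \sgn\zeta_{m_n}\big)\xrightarrow{\ d\ }\big(B|_{[0,T]},\ \sgn\Phi(B)(T)\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{harmonic}, $H_i=h^c(\zeta_i)$ is a martingale. Let $(x_i,y_i)$ be the $i$-th step of $S$ if $c=r$, and of $-S$ if $c=g$. Put $D_i=j_i+k_i+1$. The definitions of $F^c$ and $h^c$ give three facts:
\begin{enumerate}[(i)]
\item $|H_i-H_{i-1}|\le2D_i$;
\item $H_i-H_{i-1}$ equals $2y_i$ if $\zeta_{i-1}>D_i$, and equals $-x_i$ if $\zeta_{i-1}<-D_i$;
\item $|H_i-H_{i-1}|\ge1$ if $(j_i,k_i)=(2,0)$, an event of probability $1/16$.
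\end{enumerate}
Let $N_n$ be the linear interpolation of $N_n(i/n)=H_i/(2\sqrt n)$.

\step{1}{Tightness}
By (i) and Burkholder's inequality, $\EE^*|N_n(t)-N_n(s)|^4\le C(t-s)^2$. So $(B_n,N_n)$ is tight for locally uniform convergence. Let $(B,N)$ be a subsequential limit, equipped with the augmented filtration that it generates. Future steps are independent of the past, so Donsker's theorem shows that $B$ is a Brownian motion of correlation $\rho$ for this filtration.

By (iii), $H_i^2-i/16$ is a submartingale. The fourth moment bound gives uniform integrability. Hence $N$ is a continuous martingale started from $0$, and $N(t)^2-t/64$ is a submartingale. In other words, $d\langle N\rangle\ge dt/64$. The occupation times formula gives $\int\one\{N=0\}\,d\langle N\rangle=0$. Consequently,
\begin{equation}\label{zero}
\int\one\{N=0\}\,dN=0\qquad\text{and}\qquad\Leb\{t:N(t)=0\}=0\quad\text{a.s.}
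\end{equation}

\step{2}{The equation for $N$}
By Skorokhod's theorem, we may assume that the convergence along the subsequence is almost sure. Since $B$ is continuous, $\max_{i\le nt}D_i=o(\sqrt n)$ for every $t$. On a compact interval where $N>0$, the chain $\zeta$ is of order $\sqrt n$. So (ii) shows that $N_n-\sqrt2\,Y_n$ is constant there for large $n$.

The martingale $N-\sqrt2\,Y$ is thus constant on each component of $\{N>0\}$. So is its quadratic variation, and therefore $\int\one\{N>0\}\,d(N-\sqrt2\,Y)=0$. In the same way, $\int\one\{N<0\}\,d(N+X)=0$. Together with \eqref{zero}, this gives
\[
dN=\sqrt2\,\one\{N>0\}\,dY-\one\{N\le0\}\,dX.
\]

\step{3}{Change of scale}
Put $Z=N^+/\sqrt2-N^-$, and let $\lambda$ be the local time of $N$ at $0$. Tanaka's formula gives
\[
dZ=\one\{Z>0\}\,dY-\one\{Z\le0\}\,dX+\tfrac12\big(\tfrac1{\sqrt2}-1\big)\,d\lambda.
\]
We have $d\langle N\rangle=2\,dt$ on $\{N>0\}$ and $d\langle N\rangle=dt$ on $\{N\le0\}$. The local times of a continuous martingale are continuous in the level, so
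\[
L(t)=\lim_{\eps\to0}\frac1{2\eps}\Leb\{\theta\le t:-\eps\le N(\theta)\le\sqrt2\,\eps\}
=\tfrac12\big(\tfrac1{\sqrt2}+1\big)\lambda(t).
\]
The coefficient of $dL$ in $dZ$ is therefore $\frac{1-\sqrt2}{1+\sqrt2}=2q-1$. So $Z$ solves \eqref{sde}, and $Z=\Phi(B)$ by Proposition~\ref{wellposed}(a).

The law of $(B,N)$ is now determined, so the whole sequence $(B_n,N_n)$ converges. By \eqref{zero} and Fubini's theorem, for almost every $T$ we have $N(T)\neq0$ a.s. For such $T$ the signs converge as well.
\end{proof}

\subsection{Conditioning and permuton convergence}

Every sequence satisfying $\mathcal E_n$ has $\PP^*$-probability $16^{-n}$. By Propositions~\ref{bij} and~\ref{compare}, conditioning on $\mathcal E_n$ therefore produces a uniform Schnyder wood permutation $\sigma_n$, which is a function of $W_n$. Also, $\PP^*(\mathcal E_n)\asymp n^{-5}$.

\begin{lemma}\label{dom}
For each $\delta>0$ there is a constant $C$ such that, for all large $n$, every nonnegative function $f$ of the pairs $(j_i,k_i)$ with $\delta n\le i\le(1-\delta)n$ satisfies $\EE^*[f\mid\mathcal E_n]\le C\,\EE^*[f]$.
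\end{lemma}

\begin{proof}
Let $m=\lfloor\delta n/3\rfloor$. The event $\mathcal E_n$ implies that $S_i\in\ZZ_{\ge0}^2$ for $i\le m$, that $S_{n-i}-S_n\in\ZZ_{\ge0}^2$ for $i\le m$, and that $S_n=0$.

Condition on all steps except those numbered $m+1,\dots,2m$. The third event then prescribes two independent sums of $m$ geometric variables, so it has probability $O(m^{-1})$ by the local limit theorem. The first two events and $f$ are independent, and they do not involve these steps. By Proposition~\ref{cone}(a),
\[
\EE^*[f\,\one_{\mathcal E_n}]\le O(m^{-2}\cdot m^{-2}\cdot m^{-1})\,\EE^*[f].
\]
Now divide by $\PP^*(\mathcal E_n)\asymp n^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{cone}(b) and Skorokhod's theorem, we may couple the conditioned walks so that $W_n\to W$ uniformly, almost surely. We write $\EE$ for expectation in this coupling.

\step{1}{Comparing two vertices}
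Fix $0<s<t<1$ such that Proposition~\ref{free} holds for $T=t-s$ and both colors. Put $u=\lceil ns\rceil$ and $v=\lceil nt\rceil$. For $\theta\in[0,T]$, define in the red case
\begin{gather*}
A_n=\sgn\big(F^r_{v-1}\circ\dots\circ F^r_u(0)\big),\\
\omega_n(\theta)=W_n(\tfrac{u-1}n+\theta)-W_n(\tfrac{u-1}n),\qquad
\omega(\theta)=W(s+\theta)-W(s),
\end{gather*}
and in the green case
\begin{gather*}
A_n=\sgn\big(F^g_u\circ\dots\circ F^g_{v-1}(0)\big),\\
\omega_n(\theta)=W_n(\tfrac{v-1}n-\theta)-W_n(\tfrac{v-1}n),\qquad
\omega(\theta)=W'(1-t+\theta)-W'(1-t).
\end{gather*}
In both cases $\omega_n\to\omega$ a.s. Write $a(\cdot)=\sgn\Phi(\cdot)(T)$, and restrict $B$ to $[0,T]$. Under $\PP^*$ the steps are iid, so Proposition~\ref{free} says that $(\omega_n,A_n)$ converges in distribution to $(B,a(B))$.

Lemma~\ref{dom} applies to functions of $(\omega_n,A_n)$, with a constant $C$ depending only on $s$ and $t$. Testing against nonnegative bounded continuous functions of $\omega_n$, we see that the law of $\omega$ is at most $C$ times the law of $B$. For every bounded continuous $G$, it follows that
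\begin{align*}
\limsup_n\EE|A_n-a(\omega)|
&\le\limsup_n\EE|A_n-G(\omega_n)|+\EE|G(\omega)-a(\omega)|\\
&\le2C\,\EE|a(B)-G(B)|.
\end{align*}
Bounded continuous functions are dense in $L^1$ of the law of $B$. Hence $A_n\to a(\omega)$ in $L^1$. Moreover $a(\omega)\ne0$ a.s., since $a(B)\neq0$ a.s.

\step{2}{Identifying the limit}
The stochastic integrals and the local time in \eqref{sde} are limits in probability of functions of the paths. They are therefore unaffected by an absolutely continuous change of measure, and $\Phi(\omega)$ solves \eqref{sde} driven by $\omega$. By Proposition~\ref{wellposed}(b), $\Phi(\omega)(T)$ equals $Z_r^{(s)}(t)$ in the red case and $Z_g^{(1-t)}(1-s)$ in the green case.

Proposition~\ref{compare} now shows that, for almost every pair $s<t$, we have in $L^1$
\begin{equation}\label{pairs}
\begin{aligned}
\one\{\sigma_n^r(\lceil ns\rceil)<\sigma_n^r(\lceil nt\rceil)\}&\longrightarrow\one\{Z_r^{(s)}(t)>0\},\\
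\one\{\sigma_n^g(\lceil ns\rceil)<\sigma_n^g(\lceil nt\rceil)\}&\longrightarrow\one\{Z_g^{(1-t)}(1-s)>0\},
\end{aligned}
\end{equation}
and that both values of $Z$ appearing here are a.s.\ nonzero.

\step{3}{From comparisons to the permuton}
Write the rescaled rank as an integral:
\[
\phi_n^c(t):=\frac{\sigma^c_n(\lceil nt\rceil)-1}{n}=\int_0^1\one\{\sigma_n^c(\lceil nx\rceil)<\sigma_n^c(\lceil nt\rceil)\}\,dx.
\]
Apply \eqref{pairs} to $(x,t)$ when $x<t$, and its complement to $(t,x)$ when $x>t$. By dominated convergence, $\phi_n^r$ and $\phi_n^g$ converge in $L^1(\PP\otimes dt)$, respectively, to
\begin{align*}
\Leb\{x<t:Z_r^{(x)}(t)>0\}+\Leb\{x>t:Z_r^{(t)}(x)<0\}&=1-\phi^r(t),\\
\Leb\{x<t:Z_g^{(1-t)}(1-x)>0\}+\Leb\{x>t:Z_g^{(1-x)}(1-t)<0\}&=\phi^g(1-t).
\end{align*}
These equalities hold almost everywhere by \eqref{phi}. For a Lipschitz function $f$ on $[0,1]^3$, we conclude that
\[
\int f\,d\mu_{\sigma_n}=\int_0^1f\big(t,\phi_n^g(t),\phi_n^r(t)\big)\,dt+O(1/n)\longrightarrow\int f\,d\mu_S\qquad\text{in }L^1.
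\]
So $\mu_{\sigma_n}\to\mu_S$ in probability in this coupling, and hence in distribution. The description of the marginals follows from the definition of $\mu_S$, using the substitution $t\mapsto1-t$ for the green one.
\end{proof}

\section{Pattern frequencies and permuton convergence}\label{sec:pat}

In place of the quantitative sampling estimate of \cite{BL}, we use the Stone--Weierstrass theorem, as Diaconis and Janson \cite{DJ} do for graph limits. For $d=2$, integrals against a permuton were expressed through pattern frequencies in \cite{GGKK}.

\begin{proof}[Proof of Theorem~\ref{patterns}]
The space $\mathcal P$ of $d$-permutons is compact and metrizable. Each function $\freq(\tau,\cdot)$ is continuous on $\mathcal P$ by the portmanteau theorem, because independent points from a permuton a.s.\ have no ties. Also, $k$ points sampled from $\mu_{\sigma_n}$ lie in distinct cubes except with probability at most $\binom k2/n$, and in that case they select a uniform $k$-subset. So
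\begin{equation}\label{approx}
|\freq(\tau,\sigma_n)-\freq(\tau,\mu_{\sigma_n})|\le\tbinom{|\tau|}2\big/n.
\end{equation}
This proves $(1)\Rightarrow(2)\Rightarrow(3)$, with the stated limits. Conditions (3) and (4) are equivalent because $\EE[\freq(\tau,\sigma_n)]$ is the probability that the pattern in (4) equals $\tau$. This also identifies the limit in (4).

It remains to prove $(3)\Rightarrow(1)$. Consider a moment $\int x_1^{a_1}\cdots x_d^{a_d}\,d\mu$. Sample a point $x$ from $\mu$, together with independent groups of $a_1,\dots,a_d$ further points. Since the marginals are uniform, the moment is the probability that, for every $i$, all points of the $i$-th group lie below $x$ in coordinate $i$.

By taking disjoint samples, any product of moments is likewise the probability of an event determined by the coordinatewise orders of finitely many labeled iid points. Given the pattern of these points, their labeling is uniform. So the product is a linear combination of pattern frequencies, with coefficients that do not depend on $\mu$.

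Moments separate the points of $\mathcal P$. By Stone--Weierstrass, the span of the functions $\freq(\tau,\cdot)$ is therefore dense in $C(\mathcal P)$. Now (3) and \eqref{approx} show that $\EE[G(\mu_{\sigma_n})]$ converges for every $G\in C(\mathcal P)$. Since $\mathcal P$ is compact, this gives (1).
\end{proof}

\appendix
\section{Proof of the combinatorial encoding}\label{app}

Add to the blue tree the two outer edges at its root. The \vocab{tour} runs clockwise along the resulting tree, starting in the outer face at the blue root, and meets $0,1,\dots,n+1$ in this order.

At an internal vertex $v$, the tour crosses the incoming red edges and then the outgoing green edge. We call the latter moment \vocab{time $v$}. The tour then goes around the blue descendants of $v$, crosses the outgoing red edge and the incoming green edges, and \vocab{leaves} $v$. Time $n+1$ is the moment at which it has crossed all red edges entering the red root. At any vertex, the tour crosses the incoming red or green edges in the order in which the traversal of that color uses them.

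Every red or green edge is crossed twice: it is first \vocab{opened} and later \vocab{closed}. These edges are disjoint arcs in the complement of the tree, which is a disk on the sphere. Hence they obey the following \vocab{nesting rule}: \emph{of two edges that are open at the same moment, the one opened later is closed first.}

The next lemma and its counting proof are taken from \cite[Lemmas 3.5 and 3.6]{BB}, where the red case is stated.

\begin{lemma}\label{direction}
Each red edge is opened at its tail, and each green edge at its head.
\end{lemma}

\begin{proof}
This is clear for edges entering a root. Let $e$ be a red or green edge with internal endpoints, opened at $s$ and closed at $t$. Let $\mathcal C$ be the cycle that it forms with the blue tree, of length $\ell$. If $m$ vertices lie strictly inside $\mathcal C$, then $3m+\ell-3$ edges do, by Euler's formula. Exactly $\ell-3$ of these edges therefore have their tail on $\mathcal C$.

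A vertex at which $\mathcal C$ uses an incoming and an outgoing blue edge is the tail of exactly one of them. If one of $s,t$ were a blue ancestor of the other, there would be $\ell-2$ such vertices, which is too many. So there are $\ell-3$ such vertices, and $s$ is the tail of no edge inside $\mathcal C$.

The tour enters the inside of $\mathcal C$ when it opens $e$. Hence $s$ has no outgoing edge strictly between $e$ and its outgoing blue edge, in clockwise order. This means that, at $s$, the edge $e$ is either outgoing red or incoming green.
\end{proof}

In particular, labels increase along red edges and decrease along green edges. For $1\le i\le n+1$, let $\mathcal L_i$ be the list consisting of $0$, of $i$, and of all $1\le v<i$ whose red parent exceeds $i$. We write it from left to right in the order in which the tour leaves its entries. We number the \vocab{positions} in $\mathcal L_i$ by consecutive integers, with $i$ at position $0$.

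\begin{lemma}\label{list}
Let $i\in[n]$ and $(j,k)=(j_i,k_i)$.
\begin{enumerate}[(a)]
\item The list $\mathcal L_{i+1}$ is obtained from $\mathcal L_i$ by replacing the (possibly empty) block of positions $j-k\le p<j$ with the single entry $i+1$. Read from right to left, this block consists of the red children of $i+1$ in red order.
\item The green parent of $i$ is its left neighbor in $\mathcal L_i$. The green children of any vertex are traversed in decreasing order of label.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries to the right of $i$ are its internal blue ancestors, nearest first. Between times $i$ and $i+1$, the tour leaves the entries at positions $0,\dots,j-1$, and then closes the $k$ red edges entering $i+1$. Just before these closings, the open red edges are those issued from the internal vertices at positions less than $j$, and they were opened from left to right. By nesting, the $k$ rightmost ones are closed, from right to left. Finally, the entries at positions $j$ and above are blue ancestors of $i+1$. So the tour leaves $i+1$ before them and after all the other entries.

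(b) Let $e$ be the green edge from $i$ to its parent $t$. It is opened just before the tour leaves $t$, and it is closed at time $i$. If $t\ne0$, the red edge from $t$ is open when $e$ is opened, so it is still open at time $i$. In all cases, $t$ belongs to $\mathcal L_i$ and lies to the left of $i$.

An entry strictly between $t$ and $i$ would be left by the tour after $t$ and before time $i$. Its red edge would be opened while $e$ is open, and hence closed before time $i$. This contradicts membership in $\mathcal L_i$.

Lastly, the green edges entering a given vertex are opened consecutively, so they are closed in reverse order. The edge from $v$ is closed at time $v$, so the children come in decreasing order.
\end{proof}

\begin{example}
The running example of \cite{BL} has
\[
(j_i,k_i)_{i\le10}=(1,0),(0,0),(1,0),(0,1),(1,2),(3,0),(1,2),(0,0),(1,3),(2,2).
\]
Here $\mathcal L_4=(0,1,3,4,2)$, $\mathcal L_5=(0,1,5,4,2)$ and $\mathcal L_6=(0,6,4,2)$. So the red children of $6$ are $5$ and $1$, in this order, and its green parent is the root.
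\end{example}

\begin{proof}[Proof of Proposition~\ref{compare}]
\emph{The red order.} We claim that the red subtrees rooted at the nonzero entries of $\mathcal L_i$ partition $[i]$, and that the red traversal visits them from right to left. This holds for $\mathcal L_{n+1}=(0,n+1)$, and it passes from $i+1$ to $i$ by Lemma~\ref{list}(a).

For $i\ge u$, let $p_i$ be the position in $\mathcal L_i$ of the entry whose subtree contains $u$. Then $p_u=0$, and $p_{i+1}=F_i^r(p_i)$ by Lemma~\ref{list}(a). If $p_v>0$, then $u$ precedes $v$. If $p_v<0$, then $u$ follows $v$. If $p_v=0$, then $u$ is a descendant of $v$ and again follows it.

\emph{The green order.} Put the root $0$ first in this order. By Lemma~\ref{list}(b), the green order on $\{0,\dots,i+1\}$ arises from the one on $\{0,\dots,i\}$ by inserting $i+1$ immediately after its left neighbor in $\mathcal L_{i+1}$. By induction, each $\mathcal L_i$ with $i\le n$ is increasing for the green order.

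For $i\le v$, let $a_i$ be the last element of $\{0,\dots,i\}$, in green order, that does not come after $v$. Thus $a_v=v$. If $a_{i+1}\ne i+1$, then $a_i=a_{i+1}$. If $a_{i+1}=i+1$, then $a_i$ is the entry at position $-1$ of $\mathcal L_{i+1}$, by the insertion rule. By Lemma~\ref{list}(a) and downward induction, $a_i$ belongs to $\mathcal L_i$, and its position $p_i$ satisfies $p_v=0$ and $p_i=F_i^g(p_{i+1})$. Now $u$ precedes $v$ exactly when $u$ does not come after $a_u$, that is, when $p_u\ge0$.

\emph{Injectivity.} By the insertion rule, the green parent of $v$ is the last vertex before $v$, in green order, that has a smaller blue label. So the blue and green orders determine the green tree. The definition of a Schnyder wood is invariant under the cyclic shift blue $\to$ green $\to$ red $\to$ blue. Hence the three orders determine all three trees. These give $(j_i,k_i)_{i\in[n]}$, and Proposition~\ref{bij} recovers the wood.
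\end{proof}

\end{document}
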